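\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\G{\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mean}[1]{\langle g\rangle_{#1}}

\begin{document}

\title[A short proof of Kaneko's bounds]{A short proof of Kaneko's bounds for the real parts of cycle integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko conjectured that the real part of the normalized value of the $j$ invariant at a real quadratic irrationality lies between the value at the golden ratio and $744$. We derive both bounds from Chebyshev's integral inequality and one telescoping sum, with no numerical estimates. We also show that the comparison theorem from which Bengoechea and Imamoglu deduced their bounds is false as stated, and we prove a corrected form of it.
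\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum_{n\gg-\infty}c(n)q^n$ be a modular function for $\G=\SL$, holomorphic on the upper half-plane $\H$. The basic example is $j(z)=q^{-1}+744+\cdots$. A real quadratic irrationality $w$ determines a closed geodesic $C_w$ in $\G\backslash\H$. Following Kaneko \cite{kaneko} and Duke, Imamoglu and T\'oth \cite{DIT}, one regards the average
$$
f^{nor}(w):=\frac{1}{\operatorname{length}(C_w)}\int_{C_w}f(z)\,\frac{|dz|}{\Im z}
$$
as the normalized ``value'' of $f$ at $w$. Write $\phi=(1+\sqrt5)/2$. Kaneko's computations led him to the following prediction.

\begin{conjecture}[Kaneko]
Every real quadratic irrationality $w$ satisfies
$$
j^{nor}(\phi)\leq\Re j^{nor}(w)\leq 744\qquad\text{and}\qquad|\Im j^{nor}(w)|<1.
$$
\end{conjecture}

Our subject is the real part. The bound for the imaginary part is listed as open in \cite{matsusaka}. We use negative continued fractions
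$$
(a_1,a_2,\ldots)=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots}},
$$
and the \emph{period} of $w$ always refers to this expansion. Theorem~1 of Bengoechea and Imamoglu \cite{BI} gives the upper bound for all $w$, and the lower bound when every partial quotient in the period is at least $3e^{55}$. Bengoechea, Herrero and Imamoglu \cite{BHI} later obtained the lower bound for all $w$. We prove all of this by one short argument.

Throughout, $f$ is real on the arc $\C=\{e^{i\theta}:\pi/3\leq\theta\leq2\pi/3\}$. We call $f$ \emph{monotone} if $f(e^{i\theta})$ is strictly increasing on $[\pi/3,\pi/2]$. The function $j$ is monotone, since it is real and injective on this half of the arc and runs from $0$ to $1728$.

\begin{thm}\label{bounds}
Let $f$ be monotone. For every real quadratic irrationality $w$,
$$
f^{nor}(\phi)\leq\Re f^{nor}(w)<c(0),
$$
with equality only if $w$ is $\G$-equivalent to $\phi$. In particular,
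$$
j^{nor}(\phi)\leq\Re j^{nor}(w)<744.
$$
\end{thm}

The upper bound is sharp, as was shown in \cite{papcke} and \cite[Theorems 2 and 4.1]{BI} by means of the numbers $(\overline N)$. We recover this in a slightly wider form, for which $f$ need not be monotone.

\begin{thm}\label{limit}
Let $N\geq3$ be an integer. Then $f^{nor}((\overline N))$ is real. If every partial quotient in the period of $v$ is at least $N$, then
$$
\Re f^{nor}(v)=c(0)+O_f(1/\log N).
$$
In particular, $j^{nor}((\overline N))\to744$ as $N\to\infty$.
\end{thm}

In \cite{BI} the bounds are deduced from a comparison theorem, \cite[Theorem~4.3]{BI}, which is called the main theorem there. Let $w$ and $v$ have periods $\overline{a_1,\ldots,a_n}$ and $\overline{b_1,\ldots,b_m}$ with $m\mid n$, and extend the $b_r$ periodically. That theorem asserts that if $\Re f^{nor}(\phi)<c(0)$ and $b_r\geq e^{55}a_r$ for all $r$, then
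\begin{equation}\label{compare}
\Re f^{nor}(w)<\Re f^{nor}(v).
\end{equation}
This statement cannot be proved as it stands, because it fails even for $j$. Our last result gives counterexamples and two corrected versions.

\begin{thm}\label{comparison}
Let $f$ be monotone and let $w,v$ be as above.
\begin{enumerate}
\item For every $M$ there are $w,v$ with $b_r\geq Ma_r$ for all $r$ and $\Re f^{nor}(w)>\Re f^{nor}(v)$.
\item For every $w$ there is a constant $M=M(f,w)$ such that \eqref{compare} holds whenever $b_r\geq Ma_r$ for all $r$.
\item If $b_r>a_r>100$ for all $r$, then \eqref{compare} holds.
\end{enumerate}
\end{thm}

Thus once small partial quotients are excluded, the factor $e^{55}$ is not needed at all. Remark~\ref{hypothesis} shows that monotonicity cannot be weakened to $\Re f^{nor}(\phi)<c(0)$, either in parts (2) and (3) or in Theorem~\ref{bounds}.

The closest earlier work is \cite{BHI}, and we borrow from it as well as from \cite{BI}. The formula for a cycle integral as an integral over $\C$ is \cite[Lemma~2.1]{BI}, which adapts an argument in \cite{KZ}. Its real part appears in \cite[Proposition~2.15]{BHI0}. We reprove the form we need. The plan of combining the monotonicity of $f$ with that of a kernel, and the role of $\phi$ as the point where the terms change sign, come from \cite{BHI}. There the \emph{difference} of two normalized kernels is shown to be monotone by matching negative terms with positive ones, which takes a case distinction and an appendix of numerical bounds. We use the \emph{quotient} of the kernels instead. The resulting inequality is rational, and it holds term by term once a telescoping sum is subtracted. Subtracting such a sum is a standard device in ergodic optimization \cite{jenkinson}. The new point is the explicit factorization \eqref{factor}.

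Section~\ref{prelim} expresses $\Re f^{nor}(w)$ as a weighted mean, and Section~\ref{technical} compares the weights. The theorems are proved in Section~\ref{main}.

\section{Preliminaries}\label{prelim}

Let $\tilde w$ be the Galois conjugate of $w$ and put
$$
\eta_w=\Big(\frac1{z-w}-\frac1{z-\tilde w}\Big)dz.
$$
Up to sign, this form restricts to arc length on the geodesic joining $w$ and $\tilde w$, and $\gamma^*\eta_{\gamma w}=\eta_w$ for $\gamma\in\G$. Hence $f^{nor}(w)$ depends only on the $\G$-class of $w$, and
\begin{equation}\label{ratio}
f^{nor}(w)=\int_{z_0}^{Az_0}f\eta_w\Big/\int_{z_0}^{Az_0}\eta_w
\end{equation}
for any $z_0\in\H$ and any $A\neq\pm I$ in $\G$ that fixes $w$. The denominator is a nonzero integer multiple of the length of $C_w$.

We recall some classical reduction theory (see \cite[\S13]{Zb}). Every $w$ is $\G$-equivalent to the purely periodic fraction $(\overline{a_1,\ldots,a_n})$ given by its period, in which all $a_r\geq2$. The period need not be minimal. With indices modulo $n$, the numbers
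$$
x_r=(\overline{a_r,a_{r+1},\ldots,a_{r+n-1}}),\qquad y_r=(\overline{a_r,a_{r-1},\ldots,a_{r-n+1}})
$$
lie in $(a_r-1,a_r)$ and satisfy $x_r=a_r-1/x_{r+1}$ and $\tilde x_r=a_r-y_r$.

The \emph{cycle} of the period is the periodic sequence $w_0,w_1,\ldots,w_\ell=w_0$ obtained by listing the \emph{blocks}
$$
x_r-1,\quad x_r-2,\quad\ldots,\quad x_r-(a_r-1)
$$
for $r=1,\ldots,n$ in turn. Let $T(z)=z+1$ and $V(z)=z/(z+1)$. The last entry of the $r$th block is $1-1/x_{r+1}=V(x_{r+1}-1)$, so
\begin{equation}\label{step}
w_i=A_iw_{i+1},\qquad A_i=\begin{cases}T&\text{if }w_i>1,\\ V&\text{if }0<w_i<1.\end{cases}
\end{equation}
Since $-(\tilde x_r-k)=y_r-(a_r-k)$, the numbers $-\tilde w_i$ make up the cycle of the reversed period. Let $X_w$ be the union of these two cycles, counted with multiplicity. Its elements are positive. We define
$$
K_w(t)=\sum_{x\in X_w}\frac{s(x)}{s(x)^2-t^2}\qquad(0\leq t\leq1),\qquad\text{where } s(x)=x+\frac1x\geq2.
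$$
For example, $\phi+1=(\overline3)$ has the cycle $\phi,1/\phi$, so $K_\phi(t)=4\sqrt5/(5-t^2)$.

We parametrize $\C$ by $t=2\Re z\in[-1,1]$ and write $f(z)=g(t)$. The function $g$ is even, because $-1/z=-\bar z$ on $\C$. If $f$ is monotone, then $g$ is strictly decreasing on $[0,1]$. For a positive continuous function $K$ put
$$
\mean{K}=\int_0^1g(t)K(t)\,dt\Big/\int_0^1K(t)\,dt.
$$

\begin{lemma}\label{formula}
We have $\Re f^{nor}(w)=\mean{K_w}$ and $c(0)=\mean{1}$.
\end{lemma}

\begin{proof}
Let $\rho=e^{\pi i/3}$, so that $\C$ runs from $\rho^2$ to $\rho=T\rho^2=V\rho^2$. Put $\gamma_0=I$ and $\gamma_i=A_0\cdots A_{i-1}$. Then $w_0=\gamma_iw_i$, and the arc $\gamma_i\C$ runs from $\gamma_i\rho^2$ to $\gamma_{i+1}\rho^2$. Thus $\gamma_\ell\neq\pm I$ fixes $w_0$, and
\begin{equation}\label{unfold}
\int_{\rho^2}^{\gamma_\ell\rho^2}f\eta_{w_0}=\sum_{i=0}^{\ell-1}\int_{\gamma_i\C}f\eta_{w_0}=\sum_{i=0}^{\ell-1}\int_{\C}f\eta_{w_i}.
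\end{equation}
For $z\in\C$ and $x>0$ we have $|z\pm x|^2=x(s(x)\pm t)$. Therefore
$$
\Re\eta_{w_i}=d\log\Big|\frac{z-w_i}{z-\tilde w_i}\Big|=-\frac12\Big(\frac1{s(w_i)-t}+\frac1{s(-\tilde w_i)+t}\Big)dt.
$$
Combining $t$ with $-t$, we find that the real part of \eqref{unfold} is $-\int_0^1gK_w\,dt$. Applied to $f$ and to the constant $1$ in \eqref{ratio}, this gives the first claim.

Since $\rho=\rho^2+1$, we have $c(0)=\int_\C f\,dz$. The imaginary part of this integral vanishes because $g$ and $\Im z$ are even in $t$, and the real part is $\int_0^1g\,dt$.
\end{proof}

\section{Technical lemmas}\label{technical}

The first lemma is Chebyshev's integral inequality.

\begin{lemma}\label{chebyshev}
Let $g$ be strictly decreasing on $[0,1]$. If $K,L$ are positive continuous functions and $K/L$ is strictly increasing, then $\mean{K}<\mean{L}$.
\end{lemma}

\begin{proof}
For $t\neq t'$ we have $\big(g(t)-g(t')\big)\big(K(t)L(t')-K(t')L(t)\big)<0$. Integrate over the unit square.
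\end{proof}

\begin{lemma}\label{kernel}
The function $K_w$ is strictly increasing on $[0,1]$. So is $K_\phi/K_w$, unless $w$ is $\G$-equivalent to $\phi$.
\end{lemma}

\begin{proof}
Each term of $K_w$ is strictly increasing, which proves the first claim.

For $x\in X_w$ write $u=\max(x,1/x)>1$ and $s=s(x)=s(u)$. Then
$$
\frac{d}{dt}\Big((5-t^2)K_w(t)\Big)=-2t\sum_{x\in X_w}\frac{s(s^2-5)}{(s^2-t^2)^2},
$$
so it suffices to show that the last sum is positive for each fixed $t\in[0,1]$.

The function $P(x)=x/(x^2+x+1)$ is invariant under $x\mapsto1/x$. By \eqref{step}, the successor $x'$ of $x$ in its cycle is $u-1$ or $1/(u-1)$. In both cases
$$
P(x')-P(x)=P(u-1)-P(u)=\frac{u^2-u-1}{u^4+u^2+1}=:\delta(u).
$$
Summing around the two cycles gives $\sum_{x\in X_w}\delta(u)=0$.

Next, the identities $u^2(s^2-5)=(u^2-u-1)(u^2+u-1)$ and $u^2(s^2-1)=u^4+u^2+1$ give
\begin{equation}\label{factor}
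\frac{s(s^2-5)}{(s^2-t^2)^2}=\delta(u)h(u),
\end{equation}
where
$$
h(u)=\Big(u+1-\frac1u\Big)\cdot\frac{u^4+u^2}{u^4+u^2+1}\cdot\Big(\frac{s^2-1}{s^2-t^2}\Big)^2.
$$
The three factors of $h$ are positive and nondecreasing in $u>1$, the third because $t\leq1$ and $s$ increases with $u$. The first is strictly increasing. So $h(u)-h(\phi)$ has the sign of $u-\phi$, and the same is true of $\delta(u)$. It follows that
$$
\sum_{x\in X_w}\delta(u)h(u)=\sum_{x\in X_w}\delta(u)\big(h(u)-h(\phi)\big)\geq0.
$$
Equality forces $u=\phi$ for every $x$. In that case $w_0$ is $\phi$ or $1/\phi=\phi-1$, and $w$ is equivalent to $\phi$.
\end{proof}

\section{Values of modular functions}\label{main}

\subsection{The limit and the bounds}

\begin{proof}[Proof of Theorem~\ref{limit}]
The identity $f(-\bar z)=\overline{f(z)}$ holds on $\C$, hence on $\H$. Substituting $z\mapsto-\bar z$ in \eqref{ratio} gives Kaneko's symmetry
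\begin{equation}\label{reflect}
f^{nor}(-w)=\overline{f^{nor}(w)}.
\end{equation}
Also $f^{nor}(\tilde w)=f^{nor}(w)$, since $\eta_{\tilde w}=-\eta_w$. For $w=(\overline N)$ we have $\tilde w=N-w$, so $f^{nor}(w)$ is real.

Now let $v$ have a period of length $m$ with all entries at least $N$. Each of the $2m$ blocks in $X_v$ has at most one point in each interval $(k-1,k)$, and exactly one if $1\leq k<N$. Hence
$$
K_v(0)=\sum_{x\in X_v}\frac1{s(x)}\gg m\log N
$$
and
$$
0\leq K_v(t)-K_v(0)\leq\sum_{x\in X_v}\frac1{s(x)^3-s(x)}\ll m,
$$
with absolute implied constants. Thus $K_v(t)/K_v(0)=1+O(1/\log N)$ uniformly on $[0,1]$, and Lemma~\ref{formula} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
We have just seen that $f^{nor}(\phi)=f^{nor}((\overline3))$ is real. Lemmas~\ref{chebyshev} and~\ref{kernel} give $\mean{K_w}<\mean{1}$ for every $w$, and $\mean{K_\phi}<\mean{K_w}$ for every $w$ not equivalent to $\phi$. By Lemma~\ref{formula}, these are the required inequalities.
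\end{proof}

\subsection{Comparing two values}

\begin{proof}[Proof of Theorem~\ref{comparison}]
(1) For $N\geq3$ let $\omega_N=(\overline{3,2,\ldots,2})$, with $N-3$ twos. By \eqref{step}, $\alpha=(\overline N)-1$ is the positive fixed point of $T^{N-2}V$, and $\omega_N-1$ is that of $TV^{N-2}$. Conjugation by $z\mapsto1/z$ interchanges $T$ and $V$, so $\omega_N-1=T(1/\alpha)$. Thus $\omega_N$ is $\G$-equivalent to $-\alpha$, and \eqref{reflect} and Theorem~\ref{limit} give
$$
f^{nor}(\omega_N)=f^{nor}((\overline N)).
$$
Fix $v=(\overline B)$ with $B\geq\max(3,3M)$ and take $w=\omega_N$. Then $m=1$ divides $n$, and $b_r\geq Ma_r$ for all $r$. Already for $N=B$ the two values are equal, contrary to \eqref{compare}. As $N\to\infty$ the value at $w$ tends to $c(0)$, which exceeds the value at $v$ by Theorem~\ref{bounds}.

\smallskip
(2) By Theorem~\ref{bounds}, $\Re f^{nor}(w)<c(0)$. By Theorem~\ref{limit}, $\Re f^{nor}(v)$ tends to $c(0)$ as $M\to\infty$, uniformly over the $v$ in question.

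\smallskip
(3) Repeating the period of $v$, we may assume that $m=n$. The function $G(t)=\int_0^t(g(\tau)-c(0))\,d\tau$ is strictly concave and vanishes at $0$ and $1$, so it is positive on $(0,1)$. Lemma~\ref{formula} and integration by parts give
\begin{equation}\label{defect}
c(0)-\Re f^{nor}(w)=\int_0^1GK_w'\,dt\Big/\int_0^1K_w\,dt.
\end{equation}
Both integrals are positive. The numbers $x_r,y_r$ exceed $100$, and each of them increases when $w$ is replaced by $v$. We show that this raises the denominator and lowers the numerator.

For the denominator we argue as in \cite[Proposition~3.2]{BHI}. With $p(x)=x^2-x+1$, the term of $K_w$ indexed by $x$ has integral $\frac12\log(p(x+1)/p(x))$. These integrals telescope in each block, and $p(1-1/x)=p(x)/x^2$. Hence
$$
\int_0^1K_w\,dt=\sum_{r=1}^n\log(x_ry_r).
$$

For the numerator, fix $t\in(0,1]$ and put $D(u)=s(u)/(s(u)^2-t^2)^2$. The $r$th block consists of the numbers $k-1/x_{r+1}$ with $k\geq1$, less the numbers $k+x_r$ with $k\geq0$. Treating the reversed period in the same way, we get
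$$
K_w'(t)=2t\sum_{r=1}^n\big(\Psi(x_r)+\Psi(y_r)\big),
$$
where
$$
\Psi(x)=\sum_{k\geq1}D(k-1/x)-\sum_{k\geq0}D(k+x).
$$
It remains to prove that
$$
x^2\Psi'(x)=\sum_{k\geq1}D'(k-1/x)-x^2\sum_{k\geq0}D'(k+x)
$$
is negative for $x\geq100$. With $s=s(u)\geq2$ we have
$$
D'(u)=\lambda\,\frac{u^{-2}-1}{s^4},\qquad\lambda=\frac{3+t^2/s^2}{(1-t^2/s^2)^3}\in[3,8].
$$
In the first sum, the term $k=1$ is at most $\frac12(0.99^{-2}-1)<0.02$. The term $k=2$ is at most $-3(2/5)^4\cdot0.7<-0.05$, and the later terms are negative. Since $-D'(u)\leq8u^{-4}$, the second sum contributes at most $8/x^2+8/(3x)<0.03$. Hence $\Psi'(x)<0$. So $K_v'<K_w'$ on $(0,1]$, and \eqref{defect} gives \eqref{compare}.
\end{proof}

\begin{remark}\label{hypothesis}
Fix any $w$ not equivalent to $\phi$. The rational function $K_w$ has a pole other than $\pm\sqrt5$, so $1$, $K_\phi$ and $K_w$ are linearly independent on $[0,1]$. The functions $g$ that come from real polynomials in $j$ are dense in $C[0,1]$, by Weierstrass's theorem and the monotonicity of $j$. By Lemma~\ref{formula}, the linear map
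$$
f\longmapsto\big(c(0),\ f^{nor}(\phi),\ \Re f^{nor}(w)\big)
$$
from $\R[j]$ to $\R^3$ is therefore onto. So the condition $f^{nor}(\phi)<c(0)$ alone implies neither bound of Theorem~\ref{bounds} at $w$. Moreover, if $f$ is chosen with $f^{nor}(\phi)<c(0)<\Re f^{nor}(w)$, then Theorem~\ref{limit} shows that \eqref{compare} fails for $v=(\overline N)$ and all large $N$.
\end{remark}

\end{document}
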